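# Exact Long-Time Tails for Diffusion in Correlated Gaussian Disorder of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuating diffusion equation describes long-time tails in Lorentz models at lowest order in the disorder. We determine its long-time behavior at arbitrary disorder strength, in $d\ge2$ dimensions, for Gaussian disorder with a spectrum $q^{-\kappa}$, $0\le\kappa<d$. We prove that the velocity autocorrelation function has a complete asymptotic expansion, and we find the exact amplitude of its leading tail. For a long-range random potential the lowest-order formula is exact once it is written in terms of the physical diffusion coefficient. The subleading tails, up to an explicit order, are also independent of all short-distance properties of the medium. For $\kappa=2$ the tail is $-t^{-d/2}$, as in weak localization. In $d=3$ this is the case of random dipoles, and we show that the $t^{-2}$ correction allowed by power counting is absent at any disorder strength.

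## I. INTRODUCTION

In systems with a conserved density, time correlation functions generally decay as powers of the time. These long-time tails (LTTs) were discovered in simulations of hard-sphere fluids [1], and they also occur for a single particle in a frozen environment. In the classical Lorentz gas the velocity autocorrelation function $C(t)$ decays as $-t^{-(d+2)/2}$ [2]. In its quantum counterpart, weak localization produces the slower decay $-t^{-d/2}$ [3].

Kirkpatrick and Belitz [4] treated both cases by starting from a diffusion equation with a Gaussian random diffusion coefficient or a Gaussian random potential. Their Eqs. (3.6) and (3.14) express the correction to the diffusion coefficient as an integral of the disorder spectrum over a diffusion pole. The derivation factorizes an average and is therefore limited to lowest order in the disorder. The exponent $d/2$ is obtained by supplying the crossed-ladder vertex as a further input.

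Less is known at finite disorder. For short-range correlations, Ernst, Machta, Dorfman, and van Beijeren [5] gave a phenomenological amplitude in terms of coarse-grained fluctuations. Novikov et al. [6] used effective-medium arguments to relate the exponent to the disorder spectrum. Kim, Fuchs, and Krakoviack [7] derived the tail for a short-range Gaussian potential perturbatively.

The closest rigorous results come from homogenization theory. For coefficients that are bounded above and below, with correlations that decay as $|\mathbf x|^{-\gamma}$, $\gamma<d$, Clozeau [8] proved a bound equivalent to $|C(t)|\lesssim t^{-1-\gamma/2}$. In the same setting Duerinckx, Fischer, and Gloria [9] found the leading covariance of the static current fluctuations. A Gaussian potential leads to unbounded coefficients. For these, optimal estimates are known when the covariance is integrable [10], and homogenization rates are known more generally [11]. To our knowledge, neither the amplitude of the tail nor its corrections have been established for long-range disorder.

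In this paper we determine both. We consider

$$\partial_t n=\nabla\cdot D(\mathbf x)\left[\nabla n+n\nabla U(\mathbf x)/T\right],\qquad U/T=\beta g,\qquad D(\mathbf x)=\mathsf D(g,\tilde g). \tag{1.1}$$

Here $g$ is a Gaussian field whose spectrum is $S_0q^{-\kappa}$ at small wave numbers, $\tilde g$ is a short-range Gaussian field, and $\beta\ge0$ is arbitrary. Precise assumptions are given in Sec. II A. We write $\gamma=d-\kappa$, $\int_q=\int d^dq/(2\pi)^d$, and $D$ for the physical diffusion coefficient. Our results hold for $d\ge2$ and $0\le\kappa<d$, and are as follows.

First, $C(t)$ has a complete asymptotic expansion

$$C(t)\sim\sum_{e\in\mathbb N+\gamma\mathbb N,\ e\ge\gamma}t^{-1-e/2}\,p_e(\ln t), \tag{1.2}$$

with polynomials $p_e$ and $\mathbb N=\{0,1,\dots\}$. Its leading term is

$$-D^2\int_q q^2\left(b^2S_0q^{-\kappa}+\Delta\right)e^{-Dq^2t}=-\frac{\Gamma(1+\gamma/2)}{(4\pi)^{d/2}\,\Gamma(d/2)}\,\frac{(b^2S_0+\Delta)\,D^2}{(Dt)^{1+\gamma/2}}. \tag{1.3}$$

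The constant $b$ is the logarithmic derivative of the dc conductivity with respect to a uniform shift of $g$. The constant $\Delta$ is zero for $\kappa>0$ and nonnegative for $\kappa=0$.

Second, let $\kappa>0$ and let $\mathsf D$ depend on $\tilde g$ only. Then $b=-\beta$, and with $\lambda=\beta^2S_0$ and $e_1=\min(d,\gamma+2)$,

$$C(t)=-\frac Dt\sum_{j\ge1,\ j\gamma<e_1}c_j\left[\frac{\lambda}{(Dt)^{\gamma/2}}\right]^j+O(t^{-1-e_1/2+\epsilon}) \tag{1.4}$$

for every $\epsilon>0$. The numbers $c_j$ depend only on $d$ and $\gamma$.

Third, if in addition $\kappa=2$, then for all $d\ge3$

$$C(t)=-\frac{\lambda D^2}{(4\pi Dt)^{d/2}}+O(t^{-1-d/2+\epsilon}). \tag{1.5}$$

The exponent and sign of weak localization thus follow from the fluctuating diffusion equation alone, with no expansion in $\lambda$.

We use a Polchinski flow equation [12] for the disorder cumulants of a T-matrix, with an infrared regulator of Wetterich's type [13]. Cumulant flows were used for stochastic partial differential equations by Duch [14]. A weak bound on the T-matrix serves as the small parameter, and the flow equation converts it into sharp asymptotics.

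Section II defines the model and the T-matrix, and Sec. III solves the flow equation. In Sec. IV we derive Eqs. (1.2)–(1.5), and Sec. V contains a discussion. Three appendices prove the bounds that are used in Secs. II and III.

## II. FLUCTUATING DIFFUSION EQUATION

### A. The model

The fields $g$ and $\tilde g$ are independent, stationary, centered Gaussian fields with spectral densities

$$S(q)=q^{-\kappa}f(q)^2,\qquad \tilde S(q)=\tilde f(q)^2. \tag{2.1}$$

Here $f$ and $\tilde f$ are real, rotationally invariant Schwartz functions, and $S_0=f(0)^2>0$. The function $\mathsf D$ is smooth, has bounded derivatives, and lies between two positive constants. We denote the disorder average by $\langle\ldots\rangle$ and define

$$\rho=e^{-\beta g},\qquad a=\mathsf D\rho,\qquad\bar\rho=\langle\rho\rangle .$$

For $t>0$, $C(t)$ is half the second derivative of the equilibrium mean-square displacement. The Kubo formula for reversible diffusions [15] relates it to the conductivity $\sigma(s)$ at Laplace frequency $s$:

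$$D(s)\equiv\frac{\langle a\rangle}{\bar\rho}+\frac1d\int_0^\infty dt\,e^{-st}C(t)=\frac{\sigma(s)}{\bar\rho},\qquad \sigma(s)=\langle a(1+\partial_1\phi)\rangle, \tag{2.2}$$

where $\phi$ is the stationary solution of

$$s\rho\phi-\nabla\cdot a(\mathbf e_1+\nabla\phi)=0. \tag{2.3}$$

The function $-C$ is an integrable positive mixture of decaying exponentials. Hence $D(s)$ is analytic and bounded for $|\arg s|\le3\pi/4$, and the transform can be inverted along the rays $\arg s=\pm3\pi/4$. A term $s^{e/2}$ times a polynomial in $\ln s$ then gives $t^{-1-e/2}$ times a polynomial in $\ln t$. Integer powers of $s$ give no tail, and a remainder $O(|s|^{e/2})$ gives $O(t^{-1-e/2})$.

### B. The T-matrix

Let $s=w^2$ and $\mathcal P\phi=(\nabla\phi,w\phi)$, with transpose $\mathcal P^\top(\mathbf J,j)=-\nabla\cdot\mathbf J+wj$. We introduce the $(d+1)\times(d+1)$ matrices

$$A={\rm diag}(a,\dots,a,\rho),\qquad \bar A={\rm diag}(\bar a,\dots,\bar a,\bar\rho),\qquad V=A-\bar A,$$

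and the operators $H=\mathcal P^\top A\mathcal P$ and $\bar H=\mathcal P^\top\bar A\mathcal P$. The reference value $\bar a>0$ will be fixed below.

Let $\Lambda\le1$ be a wave number, and let $|w|\le\Lambda$, $|\arg w|\le3\pi/8$. We write $F\prec\Lambda^e$ if $|F|\le C_\epsilon\Lambda^{e-\epsilon}$ for every $\epsilon>0$. For random $F$ this is to hold in every moment norm. A quantity is *negligible* if it is $\prec\Lambda^e$ for every $e$.

Fix a smooth radial function $0\le\theta\le1$ with $\theta(p)=1$ for $p\le1$ and $\theta(p)=0$ for $p\ge2$. We use three cutoffs:

1. We add to $H$ and $\bar H$ the regulator $R(p)=\Lambda^2\theta(p/\Lambda)$.
2. We split $g=g^>+g^<$ into independent fields with spectra $S^>=[1-\theta(q/\Lambda)]^2S$ and $S^<=S-S^>$.
3. In the exponent of $\rho$ we replace $g$ by $M\zeta(g/M)$, with $M=(1+|\ln\Lambda|)^{2/3}$. The function $\zeta$ is smooth with bounded derivatives, equals $x$ for $|x|\le1$, and obeys $|\zeta(x)|\le\min(|x|,2)$.

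The third cutoff makes $A$ and $A^{-1}$ uniformly $\prec1$. Its effect on $\sigma(s)$ at $|s|\approx\Lambda^2$ is negligible (Appendix A 2).

The propagator and the T-matrix are

$$G_\Lambda=\mathcal P(\bar H+R)^{-1}\mathcal P^\top,\qquad \mathcal T_\Lambda=V(1+G_\Lambda V)^{-1}=V-V\mathcal P(H+R)^{-1}\mathcal P^\top V. \tag{2.4}$$

A subscript $0$ means $R=0$. With $E=(\mathbf e_1,0)$, Eq. (2.3) states that $E+\mathcal P\phi=(1+G_0V)^{-1}E$. Therefore

$$\sigma(s)=\bar a+\langle E\cdot\mathcal T_0E\rangle. \tag{2.5}$$

For the same medium and two regulators, Eq. (2.4) gives

$$\mathcal T_\Lambda-\mathcal T_{\Lambda'}=\mathcal T_\Lambda\,(G_{\Lambda'}-G_\Lambda)\,\mathcal T_{\Lambda'} . \tag{2.6}$$

### C. Locality and smallness

In this subsection and in the appendices we use *scaled units*, in which lengths are measured in units of $1/\Lambda$ and $w$ in units of $\Lambda$. Let $\chi$ be a radial Schwartz function whose Fourier transform is $1$ for $p\le3$ and $0$ for $p\ge4$, and let $\chi_y=\chi(\cdot-y)$. We define the smoothed kernel

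$$\tau(x,y)=\int\chi_x\,\mathcal T_\Lambda\,\chi_y .$$

Its $m$-th derivative with respect to $g$, in the directions $\chi_{z_1},\dots,\chi_{z_m}$, is denoted by $\tau^{(m)}$. Let $\ell$ be the diameter of the set $\{x,y,z_1,\dots,z_m\}$. For every field configuration and every $N$,

$$\tau^{(m)}\prec(1+\ell)^{-N}. \tag{2.7a}$$

If two configurations differ by at most $\xi$ in the ball of radius $r\ge1$ around $y$, then the difference of their kernels obeys

$$\delta\tau^{(m)}\prec\xi+r^{-N}. \tag{2.7b}$$

Both bounds also hold for all derivatives with respect to $w$, and for $\mathcal T_0$ if $|w|\ge1/2$. They are proved in Appendix A 1.

In Appendix B we show that there are $\bar a>0$ and $\delta>0$ such that

$$\tau(x,y)\prec\Lambda^\delta, \tag{2.8}$$

uniformly in $x$, $y$, and $w$, for both the field $g$ and the field $g^>$. We adopt this value of $\bar a$. The size of $\delta$ will not matter, and we decrease it when convenient. All estimates are uniform for bounded $\beta$, and under bounded shifts $g\to g+h$.

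## III. FLOW OF THE DISORDER CUMULANTS

### A. Vertices

Add a deterministic background $\psi$ to $g^>$. For $n\ge1$, consider the joint cumulant, over $g^>$ and $\tilde g$, of $n$ matrix elements $\mathcal T_\Lambda(\mathbf p_i,\mathbf p_i')$. Differentiate it $m$ times with respect to $\psi$ at $\psi=0$, in plane-wave directions, and remove the momentum-conserving delta function. This defines the vertex $K_{nm}(\Lambda;Y)$, where $Y$ collects the wave vectors and $w$.

All wave vectors are restricted to modulus at most $2\Lambda$. The vertex is therefore the Fourier transform of a cumulant of the kernels $\tau$. Its dimensionless form is

$$k_{nm}(\Lambda;X)=\Lambda^{\nu}K_{nm}(\Lambda;\Lambda X),\qquad \nu=(n-1)d+m\gamma/2 . \tag{3.1}$$

The variable $X$ ranges over a fixed compact convex set that contains the origin. All functions of $X$ below are smooth on this set and analytic in $w$ in its interior. Estimates are understood to include all derivatives with respect to $X$.

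Equations (2.7) and (2.8) imply, as shown in Appendix C,

$$k_{nm}\prec\Lambda^{(n+m)\delta}, \tag{3.2}$$

where we take $\delta\le\gamma$.

We will use two symmetries. By Eq. (2.4), the diagonal blocks of $\mathcal T_\Lambda$ are even in $w$ and the off-diagonal blocks are odd, in the sense of Taylor series at $w=0$. By inversion symmetry of the disorder, the blocks of $K_{1m}$ have the same parities under reversal of all wave vectors. It follows that $K_{1m}$ has no Taylor terms of first order.

### B. The flow equation

Let a dot denote $\Lambda\partial_\Lambda$. The vertices depend on $\Lambda$ through the regulator and through $S^>$.

For the regulator, Eq. (2.6) gives $\dot{\mathcal T}=-\mathcal T\dot G\mathcal T$. A cumulant that contains a product decomposes as

$$\langle BB';Z\rangle_c=\langle B;B';Z\rangle_c+\sum\langle B;Z'\rangle_c\langle B';Z''\rangle_c,$$

where the sum is over all ways to split the remaining variables $Z$.

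For the spectrum, the derivative of a Gaussian average is $\frac12\int_q\dot S^>\,\delta^2/\delta\psi_{\mathbf q}\delta\psi_{-\mathbf q}$ applied to that average. Acting on the logarithm of the generating function, this gives one linear and one quadratic term. Altogether,

$$\begin{aligned}\dot K_{nm}={}&-\dot G\cdot\Big[K_{n+1,m}+\sum_{n_1+n_2=n+1}K_{n_1m_1}K_{n_2m_2}\Big]\\&+\tfrac12\dot S^>\!\cdot\Big[K_{n,m+2}+\sum_{n_1+n_2=n}K_{n_1,m_1+1}K_{n_2,m_2+1}\Big],\end{aligned} \tag{3.3}$$

with $m_1+m_2=m$ and a sum over all distributions of the external legs. A line $\dot G$ joins two T-matrix legs, and a line $\dot S^>$ joins two $\psi$ legs. The wave vector $\mathbf q$ of the line is integrated over in the linear terms and fixed by momentum conservation in the quadratic ones. The $\Lambda$ dependence of $M$ adds a negligible term (Appendix A 2).

Both lines are smooth and vanish for $q\ge2\Lambda$, so the hierarchy closes on the stated domain. Moreover, $\dot G$ vanishes at $q=w=0$, and $\dot S^>$ vanishes for $q\le\Lambda$.

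Let $F_{nm}(\Lambda;X)$ be $\Lambda^\nu$ times the right-hand side of Eq. (3.3) at $Y=\Lambda X$. The exponent $\nu$ is such that $F_{nm}$ is given by the same expression in terms of the $k$'s. The only explicit dependence on $\Lambda$ that remains is a factor $f(\Lambda q)^2$ on the line $\dot S^>$. Integration gives

$$k_{nm}(\Lambda;X)=\Lambda^\nu k_{nm}(1;\Lambda X)-\int_\Lambda^1\frac{dv}{v}\,v^\nu F_{nm}(\Lambda/v;vX). \tag{3.4}$$

### C. Solution of the hierarchy

Suppose that $F_{nm}$ is a finite sum of terms $\Lambda^e(\ln\Lambda)^lF_{el}(X)$, up to an error $\prec\Lambda^{e_*}$. We show that the same is true of $k_{nm}$.

Split $F_{nm}$ into its Taylor polynomial in $X$ and a remainder of order $J>e_*-\nu$. At the point $vX$, the remainder and its $X$ derivatives carry a factor $v^J$. For its explicit terms the integral in Eq. (3.4) can therefore be extended to $v=0$, and its error term contributes $\prec\Lambda^{e_*}$.

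A Taylor coefficient $F^{(j)}$ of degree $j$ contributes

$$-\Lambda^{\nu+j}\int_\Lambda^1d\Lambda'\,\Lambda'^{-1-\nu-j}F^{(j)}(\Lambda').$$

For the explicit terms this integral is elementary. For the error term it is $\prec\Lambda^{e_*}$ if $\nu+j\ge e_*$. Otherwise the integral converges at $\Lambda'=0$, and the result is a constant times $\Lambda^{\nu+j}$, up to an error $\prec\Lambda^{e_*}$. Finally, the first term in Eq. (3.4) is expanded in a Taylor series. This proves the assertion.

In particular, a source $\Lambda^eF(X)$ produces the term

$$-\Lambda^e\int_0^1dv\,v^{\nu-e-1}F(vX). \tag{3.5}$$

Taylor terms of degree $j<e-\nu$ are integrated by analytic continuation, and one of degree $j=e-\nu$ gives a logarithm. Apart from the terms generated by the sources, $k_{nm}$ contains only *integration constants*. These are terms $\Lambda^{\nu+j}$ times a monomial of degree $j$ in $X$.

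Now assume that every $k_{nm}$ has such an expansion with error $\prec\Lambda^{(n+m+N)\delta}$. For $N=0$ this is Eq. (3.2). In each term of Eq. (3.3) the indices add up to at least $n+m+1$. Using Eq. (3.2) for the second factor in the quadratic terms, we see that $F_{nm}$ has an expansion with error $\prec\Lambda^{(n+m+N+1)\delta}$. Hence so does $k_{nm}$. By induction on $N$, every vertex has a complete expansion

$$k_{nm}\sim\sum_{e,l}\Lambda^e(\ln\Lambda)^l\,k_{nm}^{el}(X),\qquad e\in m\gamma/2+\mathbb N+\gamma\mathbb N, \tag{3.6}$$

with finitely many $l$ for each $e$.

The same induction sharpens Eq. (3.2). Define $\mu=(n-1)\gamma+m\gamma/2\le\nu$. The values of $\mu$ add up to $\mu_{nm}$ in the quadratic terms of Eq. (3.3), and equal $\mu_{nm}+\gamma$ in the linear ones. The bound $k_{nm}\prec\Lambda^{\min(\mu,(n+m+N)\delta)}$ therefore passes from $N$ to $N+1$, and

$$k_{nm}\prec\Lambda^\mu . \tag{3.7}$$

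### D. The leading vertices

For $n=1$ the quadratic terms vanish at $X=0$, and the linear ones are $\prec\Lambda^{\nu+\gamma}$. Thus $K_{1m}(\Lambda;0)$ converges as $\Lambda\to0$, uniformly under shifts $g\to g+h$.

The matrix $\bar A+K_{10}(\Lambda;0)$ does not depend on the choice of reference medium, and $K_{1m}(\Lambda;0)$ is its $m$-th derivative with respect to $h$. By Eq. (3.2) it converges to the matrix $\bar A(h)$ that belongs to the shifted medium. Uniform convergence of the derivatives gives

$$\lim_{\Lambda\to0}K_{1m}(\Lambda;0)=\partial_h^m\bar A(h)\big|_{h=0}\qquad(m\ge1). \tag{3.8}$$

Equations (3.2) and (3.7) give $F_{11}\prec\Lambda^{\gamma/2+\delta}$. Hence, for some $\epsilon>0$,

$$k_{11}=\Lambda^{\gamma/2}\left[\partial_h\bar A+O(\Lambda^\epsilon)\right]. \tag{3.9a}$$

For $k_{20}$, consider momentum transfers $q\le1$. The term $\dot S^>K_{11}K_{11}$ vanishes there, and the other terms in $F_{20}$ are $\prec\Lambda^{\gamma+\delta}$. In this region, which is invariant under $X\to vX$,

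$$k_{20}=\Lambda^dQ+O(\Lambda^{\gamma+\epsilon}). \tag{3.9b}$$

For $\kappa>0$ we can put $Q=0$. For $\kappa=0$, $Q=\lim K_{20}(\Lambda;0)$ is a limit of covariance tensors. In either case $\Delta\equiv\sum_{i=1}^dQ_{1i,1i}/\bar a^2\ge0$.

## IV. LONG-TIME TAILS

### A. The complete expansion

Let $w=\Lambda\omega$ with $1/2\le|\omega|\le1$, and let $G^<=G_0-G_\Lambda$, which vanishes for $q\ge2\Lambda$. Iterating Eq. (2.6) gives

$$\mathcal T_0=\sum_{j<N}(-\mathcal T_\Lambda G^<)^j\,\mathcal T_\Lambda+(-\mathcal T_\Lambda G^<)^N\,\mathcal T_0 . \tag{4.1}$$

Since $G^<$ contains only small wave numbers, each T-matrix can be replaced by its smoothed kernel when we evaluate Eq. (2.5). By Eqs. (2.7a) and (2.8), the last term contributes $\prec\Lambda^{N\delta}$.

Next we expand each $\mathcal T_\Lambda$ in powers of $g^<$, which is $\prec\Lambda^{\gamma/2}$. By Eq. (2.7a), the remainder of order $m$ is $\prec\Lambda^{m\gamma/2}$. We then average over $g^>$ and $\tilde g$ by means of cumulants, and over $g^<$ by Wick's theorem.

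To any given accuracy, $\sigma(s)-\bar a$ is thus a finite sum of diagrams with vertices $k_{nm}$ and lines $G^<$ and $S^<$. The lines $G^<$ already connect all vertices, so each line $S^<$ carries an independent loop momentum. Its singularity $q^{-\kappa}$ is integrable, and all integrals converge. By Eq. (3.7), a diagram with $L$ loops is $\prec\Lambda^{L\gamma}$.

Inserting Eq. (3.6), we obtain an expansion $\sum\Lambda^e(\ln\Lambda)^l\sigma_{el}(\omega)$ with $e\in\mathbb N+\gamma\mathbb N$. But $\sigma$ depends only on the product $\Lambda\omega$. Since asymptotic expansions are unique, the sum over $l$ at fixed $e$ is annihilated by $\Lambda\partial_\Lambda-\omega\partial_\omega$. This forces

$$\sigma(s)\sim\bar a+\sum_{e>0}s^{e/2}P_e(\ln s),\qquad \sigma_{e0}(\omega)=\omega^eP_e(2\ln\omega), \tag{4.2}$$

with polynomials $P_e$, uniformly for $|\arg s|\le3\pi/4$. In particular, $\bar a$ is the dc conductivity and $D=\bar a/\bar\rho$. The second relation extends by analyticity to all $0<|\omega|\le1$ in the sector, so we can determine $P_e$ from the diagrams at small $\omega$.

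By inversion symmetry, the only diagram without loops that contributes is the single vertex $k_{10}$ at zero wave vector. Its expansion coefficients are smooth at $\omega=0$ and have even Taylor series. We call such functions *regular*. If $\omega^eP_e(2\ln\omega)$ is regular, then it is a multiple of an integer power of $s$ and gives no tail. Hence there are no tails with $e<\gamma$, and Eq. (1.2) follows.

### B. The leading tail

Three one-loop diagrams contribute at order $\Lambda^\gamma$. Any additional vertex $k_{10}$ raises the order by at least $\delta$. The vertex $k_{12}$ closed by a line $S^<$ is regular. The other two diagrams come from $-\mathcal T_\Lambda G^<\mathcal T_\Lambda$, with either one vertex $k_{20}$ or two vertices $k_{11}$ joined by a line $S^<$.

In these two diagrams the region $q\ge1$ and the part $G_\Lambda$ of $G^<$ give regular contributions. For $q<1$ we use Eqs. (3.9), whose leading terms are block diagonal. With $b=\partial_h\ln\bar a$ and an angular average, we find

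$$\sigma_{\gamma0}(\omega)=-\frac{\bar a^2}{d}\int_{q<1}\frac{q^2\,(b^2S_0q^{-\kappa}+\Delta)}{\bar\rho\,\omega^2+\bar aq^2}+\text{regular}. \tag{4.3}$$

The integral is a power series in $\omega^2$ plus a multiple of $\omega^\gamma$, or of $\omega^\gamma\ln\omega$ if $\gamma$ is an even integer. By Eq. (4.2), the leading singularity of $D(s)$ is therefore that of

$$-\frac{D^2}{d}\int_{q<1}\frac{q^2\,(b^2S_0q^{-\kappa}+\Delta)}{s+Dq^2}. \tag{4.4}$$

Inverting the Laplace transform gives Eq. (1.3).

If $\mathsf D$ does not depend on $g$, a uniform shift multiplies $A$, and hence $\bar A$, by $e^{-\beta h}$. Then $b=-\beta$, and the right-hand side of Eq. (3.8) is $(-\beta)^m\bar A$.

### C. Universal subleading tails

We now assume this case, with $\kappa>0$. We measure $a$ in units of $\bar a$ and $\rho$ in units of $\bar\rho$, which replaces $s$ by $s/D$. Let $\eta=\min(2,\kappa)$. We claim that

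$$k_{nm}-\beta^m\sum_{i\ge0,\ i\gamma<\eta}\lambda^{n-1+i}\Lambda^{\mu+i\gamma}\,u^{(i)}_{nm}(X)\prec\Lambda^{\mu+\eta}, \tag{4.5}$$

where the functions $u^{(i)}_{nm}$ depend only on $d$, $\gamma$, and $\theta$.

We prove this with $\eta$ replaced by $\min(\eta,N\delta)$, by induction on $N$ and, at fixed $N$, on $2n+m$. The case $N=0$ is Eq. (3.7). In the induction step the terms of Eq. (3.3) are controlled as follows:

- The linear terms gain a factor $\Lambda^\gamma$.
- A term $k_{10}k_{nm}$ gains a factor $\Lambda^\delta$ on the error of $k_{nm}$. The factor $k_{10}$ has already been treated, unless $(n,m)=(1,0)$, in which case the same gain applies to both factors.
- In all other quadratic terms, both factors have a smaller value of $2n+m$.
- On the line $\dot S^>$, $f(\Lambda q)^2=S_0+O(\Lambda^2)$.

The source $F_{nm}$ thus has the form (4.5) to the next accuracy, and Eq. (3.5) preserves this form.

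It remains to examine integration constants and logarithms. Within the accuracy of Eq. (4.5), these require $\nu+j-\mu=(n-1)\kappa+j<\eta$. This means $n=1$ and $j=0$ or $1$. Terms with $j=1$ are absent by symmetry. For $j=0$ there is no logarithm, since the source of order $\Lambda^\mu$ vanishes at $X=0$. The constant is fixed by Eq. (3.8): it is $(-\beta)^m$ for $m\ge1$ and zero for $m=0$. This proves Eq. (4.5).

Up to an error $\prec\Lambda^{\gamma+\eta}$, the diagrams with loops are therefore a sum of terms $\lambda^j\Lambda^{j\gamma}$ times functions of $\omega$ that do not depend on the medium. The diagram without loops is regular. By Eq. (4.2), the only singular terms with $e<\gamma+\eta=e_1$ have $e=j\gamma$, and their coefficients are $\lambda^j$ times fixed numbers.

Below this order, powers of $\ln\Lambda$ can come only from the regular diagram. Hence $P_e$ is a constant, unless $e$ is an even integer, in which case it is at most linear. The tails are therefore pure powers. Restoring the units gives Eq. (1.4).

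### D. The case $\kappa=2$

For $\kappa=2$ we have $\gamma=d-2$ and $e_1=d$. If $d\ge4$, only $j=1$ occurs in Eq. (1.4), and Eq. (1.5) follows. In $d=3$ there is also a term with $j=2$:

$$D(s)=D+D's^{1/2}+D''s+\tilde c\,\lambda^2s\ln s+O(s^{3/2-\epsilon}). \tag{4.6}$$

Here $\tilde c$ is a pure number, proportional to $c_2$. We can compute it for any medium, and we choose $\mathsf D=1$ and $f(q)^2=e^{-q^2}$, so that $\lambda=\beta^2$.

We first show that $\tilde c$ is given by perturbation theory. Equation (4.6) is uniform for $\beta\le1$. Each derivative with respect to $\beta$ inserts a factor of the truncated field, which is $\prec1$. Hence $D(s)=\sum_{j<J}\beta^jD_j(s)$, up to a remainder $\prec\beta^J$ and negligible terms.

Let $\mathcal S$ denote the substitution $s\to4s$, and let $\mathcal K=(\mathcal S-1)(\mathcal S-2)(\mathcal S-4)$. This operator annihilates $1$, $s^{1/2}$, and $s$, and it maps $s\ln s$ to $24(\ln4)\,s$. Apply it to both expansions, and then set $\beta=i\,s^{1/20}$ for $i=1,\dots,J$ with $J$ large. Solving the resulting linear equations for the term of order $\beta^4$ gives

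$$\lim_{s\to0}\mathcal KD_4(s)/s=24(\ln4)\,\tilde c.$$

To find $D_4$, we write Eqs. (2.2) and (2.3) as

$$D(s)=1+\beta\langle\rho\,\phi\,\partial_1g\rangle/\bar\rho,\qquad(s-\nabla^2)\phi=-\beta\,\partial_1g-\beta\,\nabla g\cdot\nabla\phi .$$

The weight $\rho(0)/\bar\rho$ shifts $g(\mathbf x)$ by $-\beta\langle g(\mathbf x)g(0)\rangle$. With $\mathbf r=\mathbf p+\mathbf q$, iteration and Wick's theorem give

$$D_4=\frac13\int_p\int_q\frac{e^{-p^2-q^2}}{p^2q^2(s+r^2)}\left[\frac{p^2(\mathbf p\cdot\mathbf q)(\mathbf q\cdot\mathbf r)}{(s+p^2)^2}+\frac{(\mathbf p\cdot\mathbf q)^2(\mathbf p\cdot\mathbf r)}{(s+p^2)(s+q^2)}+\frac{(\mathbf p\cdot\mathbf q)(\mathbf p\cdot\mathbf r)}{s+p^2}\right]. \tag{4.7}$$

The first two terms are the nonvanishing pairings of the third iterate. The last one comes from the second iterate, with one field replaced by the shift.

We express the scalar products in terms of $p^2$, $q^2$, and $r^2$, and decompose into partial fractions in each of these variables. A term that is polynomial in one variable has denominators in only two independent momenta. In $d=3$ its integral has an expansion in powers of $s^{1/2}$ without logarithms.

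A term with a simple pole in all three variables is an integral over a product of three smoothed Yukawa or Coulomb potentials in real space. It equals $-(\ln s)/32\pi^2+\text{const}+o(1)$, whether the poles in $p^2$ and $q^2$ are at $0$ or at $-s$. The coefficient of the logarithm is thus proportional to the sum of the triple residues, all of which have $r^2=-s$:

- In the first term of Eq. (4.7), $(\mathbf p\cdot\mathbf q)(\mathbf q\cdot\mathbf r)=(s+p^2)^2/4$ at $q^2=0$. No pole in $p^2$ remains.
- In the second term, $(p^2,q^2)=(0,0)$ and $(-s,-s)$ give $-s/8$ each. At the two mixed poles $\mathbf p\cdot\mathbf q=0$.
- In the third term, $(0,0)$ gives $s/4$. At $(-s,0)$ we again have $\mathbf p\cdot\mathbf q=0$.

The residues sum to zero. Hence $\tilde c=0$, and Eq. (1.5) holds in $d=3$ as well.

## V. DISCUSSION

We have shown that the LTTs of the fluctuating diffusion equation can be determined at arbitrary strength of the disorder, including long-range disorder and an unbounded Gaussian potential. We conclude with several remarks.

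1. For a long-range potential, Eq. (4.4) is Eq. (3.14) of Ref. [4], with the bare diffusion coefficient replaced by $D$. The vertex has no correction because a constant shift of the potential multiplies the conductivity by a Boltzmann factor. For a long-range correlated diffusion coefficient the vertex is renormalized. It is then given by $b$, which corresponds to the static vertex found for bounded coefficients in Ref. [9].

2. For short-range disorder the amplitude is proportional to $b^2S_0+\Delta$. This combination plays the role of the coarse-grained variance of Ref. [5], and setting it equal to the inverse impurity density gives Eq. (3.10a) of Ref. [4]. Since $\Delta\ge0$, the renormalized lowest-order formula is a lower bound on the magnitude of the tail.

3. A Gaussian potential with $\kappa=2$ in $d=3$ is a standard model for charge carriers in polar molecular solids [16]. For carriers of charge $e_0$ among randomly oriented dipoles of moment $p_0$ and density $n_0$, in a medium with dielectric constant $\epsilon_r$, one has $\lambda=16\pi^2e_0^2n_0p_0^2/3\epsilon_r^2T^2$ in Gaussian units. Integrating Eq. (1.5) twice gives
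$$\langle|\mathbf x(t)-\mathbf x(0)|^2\rangle=6Dt+\frac{\lambda}{\pi^{3/2}}\sqrt{Dt}+\text{const}+O(t^{-1/2+\epsilon}). \tag{5.1}$$
The $\sqrt t$ term contains no adjustable parameter once $D$ is known, and there is no $\ln t$ term.

4. For $\kappa=2$, Eq. (4.4) has the same form as the weak-localization correction [3]. This is not a derivation of quantum interference, since Eq. (1.1) is classical. A closer connection exists in the hyperbolic sigma model, where the diffusion propagator is that of a classical walk in a random potential [17]. That potential is neither Gaussian nor independent of the frequency, and our proof does not cover it.

5. The results are asymptotic at fixed disorder. We have not estimated the time at which they set in. The condition $\kappa<d$ is needed for $g$ to have finite variance, and logarithmic correlations lead to anomalous scaling [18]. Hard scatterers and ballistic motion between collisions are also outside the scope of Eq. (1.1).

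## APPENDIX A: LOCALITY

### 1. Proof of Eqs. (2.7)

The function $p^2+\theta(p)$ is bounded below by a positive constant. Therefore

$${\rm Re}\;e^{-i\arg w}\big(\phi,(H+R)\phi\big)\ge c\,e^{-2\beta M}\,\|\phi\|_{H^1}^2 .$$

For $R=0$ the same bound holds if $|w|\ge1/2$. The inverse of $H+R$, as a map from $H^{-1}$ to $H^1$, thus has norm $\prec1$.

Conjugation by $e^{i\mathbf k\cdot\mathbf x}$ commutes with $A$ and shifts the wave vector in $\mathcal P$ and $R$. All derivatives with respect to $\mathbf k$ of the conjugated operator $\mathcal P(H+R)^{-1}\mathcal P^\top$ therefore have norm $\prec1$ on $L^2$. These derivatives are the iterated commutators with $\mathbf x$. It follows that this operator, and with it $\mathcal T_\Lambda$ and $(1+G_\Lambda V)^{-1}$, has norm $\prec1$ on $L^2$ with any weight $(1+|x-y|)^{\pm N}$.

Derivatives with respect to $w$ or $g$ produce finite sums of products of such operators and multiplication operators. Each derivative with respect to $g$ supplies a factor $\chi_{z_j}$. This proves Eq. (2.7a).

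For two configurations, we use

$$\mathcal T-\mathcal T'=(1+VG)^{-1}(V-V')(1+GV')^{-1}.$$

Inside the ball, $V-V'\prec\xi$. Outside it, $V-V'\prec1$, and the function $(1+GV')^{-1}\chi_y$ has norm $\prec r^{-N}$ there. The same argument applies to each factor in $\tau^{(m)}$, which proves Eq. (2.7b).

### 2. The truncation

The probability that $|g|$ or $|g^>|$ exceeds $M$ somewhere in a ball of radius $1/\Lambda$ is at most a power of $1/\Lambda$ times $e^{-cM^2}$. This is negligible. By the argument just given, changing $M$, or differentiating with respect to it, has a negligible effect on the kernels.

To compare with the untruncated medium, let $\Phi=E+\mathcal P\phi$, and mark truncated quantities with a subscript $M$. Testing each version of Eq. (2.3) with the solution of the other gives $\sigma-\sigma_M=\langle\Phi_M\cdot(A-A_M)\Phi\rangle$. Hence

$$|\sigma-\sigma_M|^2\le\langle\Phi^*\cdot A\Phi\rangle\,\big\langle|A-A_M|^2\,|A^{-1}|\,|\Phi_M|^2\big\rangle .$$

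The first factor is bounded by the energy estimate for Eq. (2.3). In the second, we use stationarity to average over a ball of radius $\Lambda$. The average of $|\Phi_M|^2$ is $\prec\Lambda^{-d}$ for every configuration, by Appendix A 1. The supremum of the remaining factor over this ball has a negligible mean.

## APPENDIX B: PROOF OF EQ. (2.8)

### 1. Fluctuations

We combine Gaussian concentration with Widman's hole-filling argument [19], as is common in homogenization theory [10,20]. Let $F$ be a smooth functional of a Gaussian field with covariance $c$, and let $F'(x)$ be its functional derivative. The Gaussian moment inequality [21] implies

$$\|F-\langle F\rangle\|_{2N}^2\le C_N\Big\|\iint|c(x-x')|\,|F'(x)|\,|F'(x')|\Big\|_N , \tag{B1}$$

where $\|\cdot\|_N$ is the $N$-th moment norm. For two independent fields the right-hand sides add. Both of our fields obey $|c(x)|\le C(1+|x|/\Lambda)^{-\gamma}$.

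Let $F$ be an entry of $\tau(x,y)$, with $\bar a$ in any fixed compact subset of $(0,\infty)$. Then $F'=\tilde\Phi\cdot(\partial A/\partial g)\Phi$, and similarly for $\tilde g$. Here $\Phi=(1+GV)^{-1}\chi_yE'$ for a basis vector $E'$, and $\tilde\Phi$ is the analogous function centered at $x$. Both have $L^2$ norm $\prec1$.

Put $r_0=\Lambda^{1/2}$. Pairs with $|x-x'|>r_0$ contribute $\prec\Lambda^{\gamma/2}$ to Eq. (B1). For the other pairs it suffices to show that, for some $\delta>0$,

$$\sup_z\int_{|x-z|<r_0}|\Phi|^2\prec r_0^\delta . \tag{B2}$$

By Appendix A 1 we may restrict $z$ to $|z-y|\le1/\Lambda$. We may also restrict it to a grid with spacing of order $r_0$.

Write $\Phi=\chi_yE'+\mathcal P\phi$. Then $-\nabla\cdot a\nabla\phi=\nabla\cdot\mathbf J+j$, where $\|\mathbf J\|_\infty$, $\|j\|_2$, and $\|\phi\|_{H^1}$ are all $\prec1$. The terms $\chi_yE'$ and $w\phi$ satisfy Eq. (B2), the latter by the Sobolev inequality. It remains to bound $\mathcal E(r)=\int_{|x-z|<r}a|\nabla\phi|^2$.

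Let $\phi_0$ be the mean of $\phi$ over the annulus $r<|x-z|<2r$. We test the equation with $(\phi-\phi_0)^*$ times the square of a cutoff function that falls from one to zero across the annulus. By the Poincaré inequality, and because $d\ge2$, the source terms are $\prec r$. Thus, for every $\epsilon>0$,

$$\mathcal E(r)\le Cr^{-2}\int_{\rm ann}a\,|\phi-\phi_0|^2+C_\epsilon\, r\Lambda^{-\epsilon}.$$

We now use Hölder's inequality and the Sobolev–Poincaré inequality with exponents $2d/(d-1)$ and $2d/(d+1)$. With a bar denoting the average over the annulus, the first term is at most

$$C\,\big(\overline{a^d}\big)^{1/d}\big(\overline{a^{-d}}\big)^{1/d}\,[\mathcal E(2r)-\mathcal E(r)].$$

For $r\ge r_0$, Eq. (B1) shows that these two averages deviate from their bounded means by $\prec\Lambda^{\gamma/4}$. Except on an event of negligible probability, they are therefore below a fixed constant for all grid points and all dyadic $r\in[r_0,1]$.

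In that case $\mathcal E(r)\le\vartheta\,\mathcal E(2r)+C_\epsilon r\Lambda^{-\epsilon}$ with a fixed $\vartheta<1$. Iterating from $r_0$ to $1$ gives Eq. (B2). We conclude that

$$\tau-\langle\tau\rangle\prec\Lambda^\delta. \tag{B3}$$

Interpolation with Eq. (2.7a) shows that the same bound holds with an additional factor $(1+|x-y|)^{-N}$.

### 2. The mean

At zero wave vector and $w=0$, the matrix $\bar A+\langle\mathcal T_\Lambda\rangle$ equals ${\rm diag}(a_\Lambda,\dots,a_\Lambda,\bar\rho)$, up to negligible terms. Here

$$a_\Lambda=\min_\phi\big\langle a|\mathbf e_1+\nabla\phi|^2+\phi R\phi\big\rangle ,$$

where the minimum is over stationary fields. This number lies between $\langle a^{-1}\rangle^{-1}$ and $\langle a\rangle$ and does not depend on $\bar a$.

Take a second scale $\Lambda'$ with $\Lambda'^4\le\Lambda\le\Lambda'^2$. Use the truncation $M(\Lambda)$ at both scales, and choose the reference value $\bar a=a_{\Lambda'}$. Let $\Pi$ denote smoothing with $\chi$ at the scale $\Lambda'$.

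The symbol of $\langle\mathcal T_{\Lambda'}\rangle$ is then negligible at the origin. By Eq. (2.7a), it is $\prec\Lambda/\Lambda'\le\Lambda'$ for wave numbers and $|w|$ of order $\Lambda$. By Eq. (B3) and Young's inequality, the fluctuating part of $\Pi\mathcal T_{\Lambda'}\Pi$ maps any fixed function of unit $L^2$ norm to one of norm $\prec\Lambda'^\delta$. For the function $\chi_y$ that belongs to the scale $\Lambda$, and with $\delta\le1$, we obtain

$$\|\Pi\,\mathcal T_{\Lambda'}\chi_y\|_2\prec\Lambda'^\delta .$$

The operator $G_\Lambda-G_{\Lambda'}$ is bounded and is unchanged by $\Pi$, and $\mathcal T_\Lambda$ has norm $\prec1$. Equation (2.6) therefore gives $\tau\prec\Lambda'^\delta\le\Lambda^{\delta/4}$ at the scale $\Lambda$.

Integrating over $y$ and averaging, we find $a_\Lambda-a_{\Lambda'}\prec\Lambda^{\delta/4}$. Any two small scales can be connected by repeated squaring and one further step of the allowed size. Hence $a_\Lambda$ converges, at an algebraic rate, to a positive limit, which we take as $\bar a$.

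By the last form of Eq. (2.4), replacing the reference value $a_{\Lambda'}$ by this limit changes $\tau$ by $\prec|a_{\Lambda'}-\bar a|$. This proves Eq. (2.8) for $g$, with a smaller $\delta$. The supremum of $|g^<|$ over a ball of radius $1/\Lambda$ is $\prec\Lambda^{\gamma/2}$, so Eq. (2.7b) gives the result for $g^>$.

## APPENDIX C: PROOF OF EQ. (3.2)

The vertex $k_{nm}$ is $\Lambda^{m\gamma/2}$ times the Fourier transform of a sum of joint cumulants of $n$ kernels, with $m$ derivatives distributed among them. At least $n-m$ of the kernels carry no derivative. By Eqs. (2.7a) and (2.8), each cumulant is $\prec\Lambda^{\max(n-m,0)\delta}$.

To obtain spatial decay, write $g^>$ and $\tilde g$ as convolutions of white noise. The convolution kernels are bounded, with their derivatives, by rapidly decaying functions of the scaled distance, uniformly in $\Lambda$. In the $i$-th factor, set the noise to zero outside a ball of radius $r$ around $y_i$. By Eq. (2.7b), this changes the factor by $\prec\Lambda^{-d}r^{-N}$.

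If the points $y_i$ have diameter $\ell$, they split into two groups at a distance of at least $\ell/n$. For $r=\ell/3n$ the two modified groups are independent, and their joint cumulant vanishes. Together with Eq. (2.7a), this bounds the original cumulant by $\prec\Lambda^{-d}(1+\ell)^{-N}$, where $\ell$ is now the diameter of all its points and $N$ is arbitrary.

We take a geometric mean of the two bounds, with an arbitrarily small weight on the second. This gives

$$k_{nm}\prec\Lambda^{\max(n-m,0)\delta+m\gamma/2},$$

including all derivatives with respect to the wave vectors. For $\delta\le\gamma/4$, the exponent is at least $(n+m)\delta$.

The same argument shows that all derivatives with respect to $w$ are $\prec1$. The interpolation inequality, which bounds a derivative in terms of the function and a derivative of arbitrarily high order, then extends Eq. (3.2) to these derivatives as well.

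## REFERENCES

[1] B. J. Alder and T. E. Wainwright, Phys. Rev. A **1**, 18 (1970).

[2] M. H. Ernst and A. Weyland, Phys. Lett. **34A**, 39 (1971).

[3] L. P. Gorkov, A. I. Larkin, and D. E. Khmelnitskii, JETP Lett. **30**, 228 (1979).

[4] T. R. Kirkpatrick and D. Belitz, Phys. Rev. B **110**, 184203 (2024), arXiv:2409.08123.

[5] M. H. Ernst, J. Machta, J. R. Dorfman, and H. van Beijeren, J. Stat. Phys. **34**, 477 (1984); J. Machta, M. H. Ernst, H. van Beijeren, and J. R. Dorfman, J. Stat. Phys. **35**, 413 (1984).

[6] D. S. Novikov, J. H. Jensen, J. A. Helpern, and E. Fieremans, Proc. Natl. Acad. Sci. USA **111**, 5088 (2014).

[7] B. Kim, M. Fuchs, and V. Krakoviack, arXiv:1909.09386.

[8] N. Clozeau, arXiv:2102.07452.

[9] M. Duerinckx, J. Fischer, and A. Gloria, arXiv:1910.04088.

[10] N. Clozeau, A. Gloria, and S. Qi, arXiv:2403.00168.

[11] S. Armstrong and T. Kuusi, arXiv:2405.10732.

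[12] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[13] C. Wetterich, Phys. Lett. B **301**, 90 (1993).

[14] P. Duch, arXiv:2109.11380.

[15] A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[16] S. V. Novikov and A. V. Vannikov, J. Phys. Chem. **99**, 14573 (1995); D. H. Dunlap, P. E. Parris, and V. M. Kenkre, Phys. Rev. Lett. **77**, 542 (1996).

[17] M. Disertori, T. Spencer, and M. R. Zirnbauer, Commun. Math. Phys. **300**, 435 (2010).

[18] S. Armstrong, A. Bou-Rabee, and T. Kuusi, arXiv:2610.12335.

[19] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).

[20] A. Gloria, S. Neukamm, and F. Otto, Milan J. Math. **88**, 99 (2020).

[21] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics Vol. 1206 (Springer, Berlin, 1986), p. 167.
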